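\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uu}{\underline{u}}
\newcommand{\ou}{\overline{u}}
\newcommand{\eps}{\varepsilon}

\newtheorem{df}{Definition}[section]
\newtheorem{pro}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}

\title{Hamilton-Jacobi limits of stochastic population models\\ with local extinction and competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a birth-death-mutation process on a discretized real trait space, for small mutations and on logarithmic scales of size and time. Without competition, and for a growth rate of arbitrary sign, the positive parts of the exponents of the subpopulation sizes are tight, and their limits lie between two value functions. Both bounds are attained. Hence the initial profile determines the limit exactly when the bounds agree, and the convergence is then locally uniform in time and trait, across the extinction boundary. We show that the bounds can differ and, for symmetric mutations, that they agree unless the data have an explicit bottleneck. We then let the death rate depend on the total population size, and prove that every limit solves a Hamilton-Jacobi equation with both a maximum constraint and an extinction threshold. For a growth rate and a viable initial profile with one peak each, the whole sequence converges.
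\end{abstract}

\section{Introduction}
This paper derives Hamilton-Jacobi equations from individual-based models in which subpopulations may grow, die out and compete. The quantity of interest is the exponent $\beta^K(t,x)$ such that $K^{\beta^K(t,x)}$ individuals carry the trait $x$ at time $t\log K$, where $K$ is a large parameter.

The Hamilton-Jacobi approach to selection and mutation was introduced in \cite{DJMP} and developed in \cite{PB,BMP} for deterministic models. There, competition appears in the limit as a constraint on the maximum of the solution. These models ignore the extinction of small subpopulations, which led to the survival thresholds of \cite{MBPS}. For stochastic models with finitely many traits, the limits of the exponents were found in \cite{CMT,CKS}. The first direct derivation of a Hamilton-Jacobi equation is \cite{CMMT1}, for a supercritical branching process on a discretized torus.

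Our starting point is the work of Jeddi \cite{J} on the discretized real line. When every trait is critical or subcritical, \cite[Theorem 3.2]{J} shows that, at fixed times, $\beta^K$ converges to the viscosity solution $u$ on $\{u>0\}$ and to $-\infty$ on $\{u<0\}$. Uniformity in time and the behavior at the boundary between these sets are left open. The uniformly supercritical case is \cite[Theorem 4.4]{J}.

Champagnat, M\'el\'eard, Mirrahimi and Tran \cite{CMMT2} then allowed the growth rate to change sign, in a branching model with continuous traits. At a fixed time, they bound the exponent of the population in a small macroscopic interval by two value functions $\uu\le\ou$. These are suprema over paths whose running exponent stays positive, respectively nonnegative. Such path constraints go back to \cite{BBHHR,M,MBPS}. They show that $\ou$ solves a free-boundary equation, and that the bounds agree almost everywhere after almost every constant shift of the initial profile. This does not decide the question for a given profile. They also write down the equation expected under competition and leave its derivation to future work \cite[Section 1.3]{CMMT2}.

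We address these questions for the model of \cite{J}. Unlike \cite{CMMT2}, we keep the mutation rate constant and do not study ancestral lineages.

\paragraph{First part:} We consider the branching model with no sign condition. Theorem \ref{thm:main} proves tightness and the bounds $\uu,\ou$ for single lattice sites, locally uniformly in time and trait. It also proves that each bound is attained, which gives a necessary and sufficient condition for the initial profile to determine the limit. This condition holds in both regimes of \cite{J}. One might hope that it always holds. Theorem \ref{thm:crit} disproves this, and gives a sufficient condition that can be read from the data.

As in \cite{J}, we compare the process with its mean through a variance estimate. We do so only over time intervals of small length $\tau$. On such intervals the comparison holds for all exponents above a multiple of $\tau$, whatever the sign of the growth rate.

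\paragraph{Second part:} The short-time estimates use martingales and no independence between families, so they remain valid for a random death rate. We apply them to a death rate $d(x,I)$, where $KI$ is the total population size. Theorem \ref{thm:comp} shows that every limit solves the constrained free-boundary equation predicted in \cite{CMMT2}, with the state constraint in the form of the two bounds. Theorem \ref{thm:uniq} shows that the whole sequence converges when the bounds agree, and that they do agree for one-peak data.

Section 2 describes the model and the value functions. Section 3 treats the branching case and Section 4 the competitive case. Two technical proofs are given in the appendices.

\section{Model and motivation}
Let $\cX_K=\delta_K\Z$, $h_K=\delta_K\log K$ and $g_K(l)=h_KG(lh_K)$ for $l\in\Z$. An individual with trait $x\in\cX_K$
\begin{itemize}
\item produces a copy of itself at rate $b(x)$;
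\item dies at rate $d(x)$;
\item produces an offspring with trait $x+l\delta_K$ at rate $p\,g_K(l)$.
\end{itemize}
We write $p_K=p\sum_lg_K(l)$ and $R=b-d+p$. Let $N^K(t,x)$ be the number of individuals with trait $x$ at time $t\log K$, and let $(\cF_t)$ be the filtration on this time scale. An infinite initial population is allowed. In that case we superpose the independent families of the initial individuals. By \eqref{eq:mean} below, each site then sees finitely many events in bounded time. We set
\[
\beta^K(t,x)=\frac{\log N^K(t,x)}{\log K}\in\{-\infty\}\cup[0,\infty),
\]
and denote by $\widetilde\beta^K$ its linear interpolation in $x$. We write $a_+=\max(a,0)$, with $(-\infty)_+=0$, and denote by $w^K$ the linear interpolation of $\beta^K_+$.

\subsection*{Assumptions A}
\begin{enumerate}
\item The functions $b,d$ are nonnegative, bounded and Lipschitz, and $p>0$.
\item The kernel $G$ is a continuous probability density, positive somewhere on each half-line, and $\sup_K\sum_lg_K(l)e^{q|l|h_K}<\infty$ for all $q>0$.
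\item For all $\eps>0$, $K^{-\eps}\ll\delta_K\ll1/\log K$.
\item We have $\Esp N^K(0,x)=K^{u^{K,0}(x)}$, where $u^{K,0}(x)\le A(1+|x|)$ for a constant $A>0$, and $u^{K,0}$ converges locally uniformly to a continuous function $u^0$.
\item For each compact $J\subset\{u^0>0\}$, $\max_{x\in J\cap\cX_K}|\beta^K(0,x)-u^0(x)|\to0$ in probability.
\end{enumerate}
Assumption A-2 requires mutations in both directions and makes the Riemann sums of $G(y)e^{qy}$ converge. In particular $p_K\to p$. Assumption A-5 follows from either variance assumption of \cite{J} (B-3 or C-4 there), by Chebyshev's inequality and a union bound over $K^{o(1)}$ sites. It holds for Poisson initial sizes. We do not need $u^0$ to be Lipschitz.

\subsection*{The value functions}
Let
\[
H(q)=p\int_\R G(y)(e^{qy}-1)\,dy,\qquad L(v)=\sup_{q\in\R}\,(qv-H(q)).
\]
By A-2, $H'$ is an increasing diffeomorphism of $\R$. Thus $L$ is finite, smooth, convex, nonnegative and superlinear. If $G$ is even, then $H\ge0$ and $L$ vanishes exactly at $0$.

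An \emph{environment} is a measurable function $\cR(t,x)$ such that
\begin{equation}\label{eq:env}
|\cR|\le\bar R,\qquad|\cR(t,x)-\cR(t,y)|\le\lambda|x-y|,
\end{equation}
for constants $\bar R\ge1$ and $\lambda>0$. In the branching model $\cR(t,x)=R(x)$. A \emph{path} is an absolutely continuous function $f:[0,t]\to\R$. Its running exponent is
\[
F_s(f)=u^0(f(0))+\int_0^s\big[\cR(r,f(r))-L(\dot f(r))\big]dr.
\]
The path is \emph{admissible} if $F_s(f)\ge0$ for all $s\in[0,t]$, and \emph{strictly admissible} if $F_s(f)>0$ for all $s\in[0,t]$. Following \cite{CMMT2}, we set, with $\sup\emptyset=-\infty$,
\begin{align*}
\ou(t,x)&=\sup\{F_t(f):\ f\text{ admissible},\ f(t)=x\},\\
\uu(t,x)&=\sup\{F_t(f):\ f\text{ strictly admissible},\ f(t)=x\}.
\end{align*}

\section{Branching case}
Subsection 3.1 gives a compactness property of paths, and Subsection 3.2 states the results. Subsections 3.3 and 3.4 contain the estimates on the mean dynamics and on the fluctuations. The theorems are proved in Subsections 3.5 and 3.6.

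\subsection{Preliminary result}
For $\kappa\ge0$, let $H_\kappa(q)=p\int G(y)(e^{qy+\kappa|y|}-1)dy$, and let $L_\kappa$ be its Legendre transform. Each $L_\kappa$ is convex and superlinear, and $L_\kappa\uparrow L$ as $\kappa\downarrow0$. Define $F^\kappa$ like $F$, with $L_\kappa$ in place of $L$.

\begin{pro}\label{pro:compact}
Let $\kappa_n\to0$, and let $f_n$ be paths on $[0,t]$ with the same endpoint, such that $F^{\kappa_n}_t(f_n)$ is bounded below. Along a subsequence, $f_n$ converges uniformly to a path $f$, and
\[
\limsup_nF^{\kappa_n}_{s_n}(f_n)\le F_s(f)\quad\text{whenever }s_n\to s.
\]
If $\ou(t,x)\ge0$, then the supremum defining it is attained, and every maximizer satisfies $F_s(f)=\ou(s,f(s))$ for all $s\le t$.
\end{pro}
The proof is in Appendix A.

\subsection{Convergence results in the branching case}
We call the profile $u^0$ \emph{regular} if $\uu_+=\ou_+$ on $\R^+\times\R$.

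\begin{thm}\label{thm:main}
Suppose that Assumptions A hold.
\begin{enumerate}
\item[(i)] The sequence $(w^K)$ is tight in $\mathbb D(\R^+,C(\R))$. Every limit in law $w$ is almost surely continuous, satisfies $\uu_+\le w\le\ou_+$, and is a viscosity solution of
\begin{equation}\label{eq:HJ}
\partial_tw=R(x)+H(-\partial_xw)\quad\text{in }\{w>0,\ t>0\}.
\end{equation}
For each compact $\mathcal C\subset\{\ou=-\infty\}$, we have $\Prob(\widetilde\beta^K=-\infty\text{ on }\mathcal C)\to1$.
\item[(ii)] The functions $\uu_+$ and $\ou_+$ are continuous. Each is the locally uniform limit in probability of $w^K$ for independent Poisson initial sizes with means $K^{u^0(x)+a_K}$, for a suitable sequence $a_K\to0$.
\item[(iii)] Hence $w^K$ has the same limit for all initial conditions with profile $u^0$ if and only if $u^0$ is regular. In that case, for all $T,D>0$,
\[
\sup_{t\le T,\ |x|\le D}|w^K(t,x)-\ou_+(t,x)|\longrightarrow0\quad\text{in probability},
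\]
and $\widetilde\beta^K\to\ou$ in probability, uniformly on compact subsets of $\{\ou>0\}$.
\end{enumerate}
\end{thm}

Let us recover the two regimes of \cite{J}. Let $u^0$ be Lipschitz, and let $u(t,x)$ be the maximum of $F_t(f)$ over all paths ending at $x$. This is the classical representation of the viscosity solution in the whole space. (The equation is written in \cite{J} with $H(\partial_xu)$, which amounts to reflecting $G$.)
\begin{itemize}
\item If $R\le0$, then $F_s(f)$ is nonincreasing in $s$. So $\uu_+=\ou_+=u_+$, and $\ou=-\infty$ on $\{u<0\}$. We obtain \cite[Theorem 3.2]{J}, now uniformly in time and across $\{u=0\}$.
\item If $b\ge d$ and $u^0\ge a>0$, then constant paths give $u\ge a$, because $L(0)\le p$. Optimal paths satisfy $F_s(f)=u(s,f(s))\ge a$, so $\uu=\ou=u$. We obtain \cite[Theorem 4.4]{J}.
\end{itemize}

We now ask which profiles are regular. For even $G$, define $\varrho(x)\ge0$ and an Agmon-type distance $\rho$ by
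\[
H(\varrho(x))=(-R(x))_+,\qquad\rho(x,y)=\Big|\int_x^y\varrho(z)\,dz\Big|.
\]

\begin{df}
A pair $(x_0,x_1)$, possibly with $x_0=x_1$, is a \emph{bottleneck} if $x_1$ lies in the closure of $\{R>0\}$, if $R\le0$ strictly between $x_0$ and $x_1$, and if $\Phi=u^0-\rho(\cdot,x_1)$ satisfies, for some $C$,
\[
\Phi(x_0)=0,\qquad\Phi(y)\le C(y-x_0)^2\quad\text{for $y$ near $x_0$}.
\]
\end{df}
At a bottleneck, the descendants of $x_0$ reach the favorable region with exponent exactly zero. If $u^0$ is differentiable, this requires $\Phi(x_0)=\Phi'(x_0)=0$.

\begin{thm}\label{thm:crit}
Suppose that Assumptions A hold.
\begin{enumerate}
\item[(i)] The profile $u^0+a$ is regular for all but countably many $a\in\R$.
\item[(ii)] If $G$ is even and there is no bottleneck, then $u^0$ is regular.
\item[(iii)] Let $G$ be even, $R(x)=\max(-1,\min(x,1))$, and $u^0(x)=\rho(-\ell,0)-M|x+\ell|$, with $\ell>0$ and $M>\sup\varrho$. Then $\uu(t,x)=-\infty$ for all $t\ge0$ and $x\ge0$, whereas $\ou(t,1)\to+\infty$ as $t\to\infty$.
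\end{enumerate}
\end{thm}
In example (iii), a factor $K^{o(1)}$ in the initial sizes decides whether the favorable traits ever acquire a positive exponent. So the sign condition of \cite{J} cannot simply be deleted, whatever formula is proposed for the limit.

\subsection{Estimates for the mean dynamics}
In this subsection and the next, the death rate at time $t\log K$ may be any adapted c\`adl\`ag process $d^K(t,x)$ with values in a fixed interval $[0,\bar d]$, such that $\cR^K=b-d^K+p$ satisfies \eqref{eq:env}. This generality is needed in Section 4. We take $K$ so large that $|p_K-p|\le1$.

Let $X$ be the random walk started at $0$ which jumps by $l\delta_K$ at rate $p\,g_K(l)\log K$. Let $\mathcal G$ be its generator, and let $Q_\tau(z)=\Prob(X_\tau=z)$.

Fix $s\ge0$ and $x\in\cX_K$. For $r\ge s$, let $\nu(r,z)$ count the individuals with trait $z$ that descend from those with trait $x$ at time $s$, themselves included. Given $\cF_s$, this family is dominated by a Yule process. So, for bounded $\varphi$ with bounded time derivative, $\sum_z\nu(r,z)\varphi(r,z)$ is the sum of a square integrable martingale and a drift with density
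\begin{equation}\label{eq:drift}
\sum_z\nu(r,z)\big[\partial_r\varphi+\mathcal G\varphi+(\cR^K+p_K-p)\varphi\log K\big](r,z).
\end{equation}
Since $\cR^K+p_K-p\le2\bar R$, the backward equation for $Q$ gives
\begin{equation}\label{eq:family}
\Esp[\nu(r,z)\mid\cF_s]\le N^K(s,x)K^{2\bar R(r-s)}Q_{r-s}(z-x).
\end{equation}
Take $s=0$, sum over $x$, and use A-4 and $\Esp K^{A|X_t|}\le K^{Ct}$. We get
\begin{equation}\label{eq:mean}
\Esp N^K(t,y)\le K^{A(1+|y|)+Ct}.
\end{equation}

We shall freeze the growth rate at the trait of the ancestor. The error is controlled by
\[
V(z)=\min(\lambda|z|,2\bar R)+|p_K-p|,\qquad
P^\pm_\tau(z)=\Esp\Big[K^{\pm\int_0^\tau V(X_r)dr};\,X_\tau=z\Big].
\]

\begin{pro}\label{pro:kernel}
For each $q>0$ there is $C_q$ such that $P^+_\tau(z)\le K^{C_q\tau-q|z|}$ for all $\tau,z$. If $\tau_K\to\tau>0$ and $z_K\in\cX_K$ tends to $z=\tau v$, then
\begin{align*}
\limsup\log_KQ_{\tau_K}(z_K)&\le-\tau L(v),\\
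\limsup\log_KP^+_{\tau_K}(z_K)&\le-\tau\max\big(L_{\lambda\tau}(v),\,L(v)-2\bar R\big),\\
\liminf\log_KP^-_{\tau_K}(z_K)&\ge-\tau L(v)-\tau\min(\lambda|z|,2\bar R).
\end{align*}
\end{pro}
The proof is in Appendix B.

\subsection{The stochastic dynamics over short time intervals}
Let $\eps_K=1/\log K$ and $\Gamma_K=\delta_K^{-5}=K^{o(1)}$. The nonnegative multiples of $\eps_K$ are called \emph{grid times}.

\begin{pro}\label{pro:event}
Fix an integer $D\ge1$. With probability tending to one, the following holds for all grid times $s\le t\le D$ and all $y\in\cX_K\cap[-D,D]$. We write $\tau=t-s$ and $B(x)=\int_s^t\cR^K(r,x)dr$.
\begin{enumerate}
\item[(E1)] For all $r\in[s,t]$ with $t-r\le\eps_K$,
\[
N^K(r,y)\le\Gamma_K\sum_{x\in\cX_K}(1+x^2)N^K(s,x)K^{B(x)}P^+_\tau(y-x).
\]
\item[(E2)] For all $x\in\cX_K\cap[-D,D]$,
\[
K^{-B(x)}N^K(t,y)\ge N^K(s,x)P^-_\tau(y-x)-\Gamma_K\big[K^{4\bar R\tau}N^K(s,x)Q_{\tau+\eps_K}(y-x)\big]^{1/2}.
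\]
\item[(E3)] If $N^K(t,y)\ge\Gamma_K$, then $N^K(r,y)\ge\frac12e^{-\bar d}N^K(t,y)$ for all $r\in[t,t+\eps_K]$.
\item[(E4)] For all $x\in\cX_K$, $N^K(s,x)\le\Gamma_K(1+x^2)\Esp N^K(s,x)$.
\item[(E5)] If $u^0(y)\ge1/D$, then $|\beta^K(0,y)-u^0(y)|\le1/D$.
\end{enumerate}
\end{pro}

\begin{proof}
There are $O(\delta_K^{-3})$ triples $(s,t,y)$, and $\sum_{x\in\cX_K}(1+x^2)^{-1}=O(\delta_K^{-1})$. So (E4) follows from Markov's inequality. Property (E5) is A-5. For (E3), the number of individuals present at $(t,y)$ that are still alive at $t+\eps_K$ dominates a binomial variable with parameters $N^K(t,y)$ and $e^{-\bar d}$. By Chebyshev's inequality, each failure has probability $O(1/\Gamma_K)$.

Now fix $s,t,x,y$, and let $\nu$ be the family issued from $(s,x)$. For $r\in[s,t]$, put
\begin{align*}
\varphi^\pm(r,z)&=\Esp\Big[K^{\pm\int_0^{t-r}V(z+X_{r'}-x)dr'};\,z+X_{t-r}=y\Big],\\
Z^\pm_r&=K^{-\int_s^r\cR^K(r',x)dr'}\sum_z\nu(r,z)\varphi^\pm(r,z).
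\end{align*}
Then $Z_s^\pm=N^K(s,x)P^\pm_\tau(y-x)$ and $Z_t^\pm=K^{-B(x)}\nu(t,y)$. By the Feynman-Kac formula, $\partial_r\varphi^\pm+\mathcal G\varphi^\pm=\mp V(z-x)\varphi^\pm\log K$. Moreover,
\[
|\cR^K(r,z)-\cR^K(r,x)+p_K-p|\le V(z-x).
\]
By \eqref{eq:drift}, $Z^+$ is therefore a supermartingale and $Z^-$ a submartingale, given $\cF_s$.

If $t-r\le\eps_K$, then $\varphi^+(r,y)\ge e^{-p_K}$, so $\nu(r,y)\le CK^{B(x)}Z_r^+$. By the maximal inequality, the probability that $\nu(r,y)>\Gamma_K(1+x^2)K^{B(x)}Z_s^+$ for some such $r$ is at most $C/(\Gamma_K(1+x^2))$. A union bound and a sum over $x$ give (E1).

Let $M$ be the martingale part of $Z^-$, with $M_s=0$, so that $Z^-_t\ge Z_s^-+M_t$. Since $\varphi^-(r,z)\le Q_{t-r}(y-z)\le1$, a birth or death at $z$ causes a jump whose square is at most $K^{2\bar R\tau}Q_{t-r}(y-z)$. Also $Q_{\eps_K}(l\delta_K)\ge e^{-p_K}(\mathbf 1_{l=0}+p\,g_K(l))$. Summing over clonal births, deaths and mutant births, we obtain
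\[
\frac{d\langle M\rangle_r}{dr}\le CK^{2\bar R\tau}\log K\sum_z\nu(r,z)Q_{t-r+\eps_K}(y-z).
\]
By \eqref{eq:family} and the Chapman-Kolmogorov equation,
\[
\Esp[M_t^2\mid\cF_s]\le CD\log K\;K^{4\bar R\tau}N^K(s,x)Q_{\tau+\eps_K}(y-x).
\]
Since $N^K(t,y)\ge\nu(t,y)$, Chebyshev's inequality and a union bound give (E2).
\end{proof}

The rest of the argument is deterministic. A \emph{good sequence} is a realization of the processes along a subsequence of $K$ with two properties:
\begin{itemize}
\item for each $D$, (E1)--(E5) hold for all large $K$;
\item $\int_0^t\cR^K(r,x)dr\to\int_0^t\cR(r,x)dr$ locally uniformly, for some environment $\cR$.
\end{itemize}
By the Borel-Cantelli lemma, every subsequence has a further subsequence along which the first property holds almost surely. This is true for any coupling of the processes.

Along a good sequence we use the half-relaxed limits of Barles and Perthame \cite{BP}. Thus $\beta^*(t,y)$ and $\beta_*(t,y)$ are the largest and smallest limit points of $\beta^K(r_K,y_K)$, over all sequences $(r_K,y_K)\in\R^+\times\cX_K$ tending to $(t,y)$. Neither takes values in $(-\infty,0)$.

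\begin{pro}\label{pro:step}
Along a good sequence the following holds. In (b) and (c), $0\le s<t$, $\tau=t-s$, $v=(y-x)/\tau$, and the $s_K$ are grid times.
\begin{enumerate}
\item[(a)] We have $\beta^*(t,y)\le C(1+t+|y|)$ and $\beta^*(0,y)\le u^0(y)$. If $u^0(y)>0$, then $\beta_*(0,y)\ge u^0(y)$.
\item[(b)] If $\beta^*(t,y)\ge0$, then along a subsequence there are points $(s_K,x_K)\to(s,x)$, for some $x$, such that $\beta^K(s_K,x_K)\to\alpha\in[0,\infty)$ and
\[
\beta^*(t,y)\le\alpha+\int_s^t\cR(r,x)dr-\tau\max\big(L_{\lambda\tau}(v),L(v)-2\bar R\big).
\]
\item[(c)] If $(s_K,x_K)\to(s,x)$, $\liminf\beta^K(s_K,x_K)\ge\alpha$ and $\alpha-\tau L(v)>8\bar R\tau$, then
\[
\beta_*(t,y)\ge\alpha+\int_s^t\cR(r,x)dr-\tau L(v)-\tau\min(\lambda|y-x|,2\bar R).
\]
\end{enumerate}
\end{pro}

\begin{proof}
Let $(r_K,y_K)\to(t,y)$. For the upper bounds, apply (E1) between $s_K$ and the first grid time $t_K\ge r_K$. Use (E4), \eqref{eq:mean} and the first bound of Proposition \ref{pro:kernel} with $q>A$. For any $m$, the terms with $|x|>M$ then contribute at most $K^{-m}$, provided $M$ is large. Only $K^{o(1)}$ terms remain, so their sum has the exponent of the largest one.

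With $s_K=0$, this gives
\[
\beta^*(t,y)\le(C_q+\bar R)t+\sup_x\,(u^0(x)-q|y-x|).
\]
The first claim of (a) follows, and so does the second on letting $q\to\infty$. For the third, start from (E5) and apply (E3) $\lceil r_K\log K\rceil=o(\log K)$ times.

For (b), choose a subsequence and $(r_K,y_K)$ realizing $\beta^*(t,y)$, and take $s_K\to s$. The left side of (E1) is at least $1$. So the largest remaining term comes from an occupied site $x_K\in[-M,M]$. Extract limits of $x_K$ and $\beta^K(s_K,x_K)$, and apply Proposition \ref{pro:kernel}.

For (c), apply (E2) between $s_K$ and the last grid time $t_K\le r_K$. Put $\gamma_K=\beta^K(s_K,x_K)-\tau L(v)$. By Proposition \ref{pro:kernel}, the first term on the right of (E2) is at least $K^{\gamma_K-2\bar R\tau-o(1)}$. The second is at most $K^{\gamma_K/2+2\bar R\tau+o(1)}$. As $\liminf\gamma_K>8\bar R\tau$, the second is negligible. The lower bound on $P^-$ now gives the claimed exponent at $(t_K,y_K)$. This exponent is positive, so (E3) carries it to $(r_K,y_K)$.
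\end{proof}

\begin{pro}\label{pro:limit}
Along a good sequence, $\uu\le\beta_*\le\beta^*\le\ou$, where $\uu,\ou$ are defined with the environment $\cR$. Every subsequence of $(w^K)$ has a further subsequence converging locally uniformly to a continuous function $w$. If $\cR$ has left limits in time, then $w$ is a viscosity solution of $\partial_tw=\cR(t-,x)+H(-\partial_xw)$ in $\{w>0,\ t>0\}$.
\end{pro}

\begin{proof}
The letters (a)--(c) refer to Proposition \ref{pro:step}. The bounds at $t=0$ are given by (a). For $t>0$, let $\tau=t/n$ and $s_k=k\tau$.

\emph{Upper bound.} Suppose $\beta^*(t,y)\ge0$. Apply (b) backwards from $x_n=y$, and then (a). We obtain points $x_{n-1},\dots,x_0$, with polygonal interpolation $f_n$, such that for every $k$
\[
0\le\beta^*(s_k,x_k)\le u^0(x_0)+\sum_{j<k}\int_{s_j}^{s_{j+1}}\cR(r,x_j)dr-\int_0^{s_k}L_{\lambda\tau}(\dot f_n).
\]
The right side differs from $F^{\lambda\tau}_{s_k}(f_n)$ by at most $2\bar Rt$. So Proposition \ref{pro:compact} provides a uniform limit $f$ of a subsequence. Along that subsequence the difference tends to $0$, by \eqref{eq:env}. Hence $f$ is admissible and $F_t(f)\ge\beta^*(t,y)$.

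\emph{Lower bound.} Let $f$ be strictly admissible on $[0,t]$, so that $\min_sF_s(f)>0$. Put $x_k=f(s_k)$, $v_k=(x_{k+1}-x_k)/\tau$, $\alpha_0=u^0(x_0)$ and
\[
\alpha_{k+1}=\alpha_k+\int_{s_k}^{s_{k+1}}\cR(r,x_k)dr-\tau L(v_k)-\lambda\tau|x_{k+1}-x_k|.
\]
By Jensen's inequality and the uniform continuity of $f$, we have $\alpha_k\ge F_{s_k}(f)-o(1)$, uniformly in $k$, as $n\to\infty$. For large $n$ it follows that $\alpha_k-\tau L(v_k)\ge\alpha_{k+1}-\bar R\tau>8\bar R\tau$. By (a), (c) and induction, $\beta_*(s_k,x_k)\ge\alpha_k$. Thus $\beta_*(t,f(t))\ge F_t(f)$.

\emph{Compactness.} The functions $w^K$ are eventually locally bounded, by (a). Suppose that, along a subsequence, $\beta_+^K$ has limits $\gamma>\gamma'$ along two sequences tending to the same point $(t,y)$. By (a), $t>0$. Apply (b) to this subsequence, with $\tau$ small. We get a further subsequence, and $\alpha,v$, with $\alpha-\tau L(v)\ge\gamma-3\bar R\tau>8\bar R\tau$. Along it, (c) gives $\gamma'\ge\gamma-6\bar R\tau$, which is false for small $\tau$. So the local modulus of continuity of $w^K$ at any scale $\eta_K\to0$ tends to $0$. The Arzel\`a-Ascoli argument applies.

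\emph{The equation.} Along a subsequence with $w^K\to w$, we have $\beta^*\le w$ everywhere and $\beta_*=\beta^*=w$ on $\{w>0\}$. Let $t>0$, $w(t,y)>0$ and $\phi\in C^1$.

If $w-\phi$ has a local minimum at $(t,y)$, apply (c) from $(t-\tau,y-\tau v)$ and let $\tau\to0$. This gives $\partial_t\phi+v\partial_x\phi\ge\cR(t-,y)-L(v)$ for every $v$, which is the supersolution inequality.

Suppose instead that $w-\phi$ has a local maximum at $(t,y)$. Fix $\kappa>0$. For small $\tau$, (b) gives $x_\tau=y-\tau v_\tau$ such that
\[
w(t,y)\le w(t-\tau,x_\tau)+\int_{t-\tau}^t\cR(r,x_\tau)dr-\tau L_\kappa(v_\tau).
\]
Since $w$ grows at most linearly and $L_\kappa$ is superlinear, $x_\tau\to y$. The same inequality then holds with $\phi$ in place of $w$. It yields $L_\kappa(v_\tau)\le C(1+|v_\tau|)$, so $v_\tau$ is bounded. In the limit, $\partial_t\phi\le\cR(t-,y)+H_\kappa(-\partial_x\phi)$. Finally let $\kappa\to0$.
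\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\emph{Proof of (i).} Here $\cR^K=R$. So every subsequence has a further subsequence which is almost surely good. By Proposition \ref{pro:limit}, $w^K$ is locally bounded in probability, and its local modulus of continuity at any scale $\eta_K\to0$ tends to $0$ in probability. This gives tightness, with continuous limits.

If $w^K\to w$ in law along a subsequence, use Skorokhod's theorem to couple the processes so that the convergence is almost sure. Then extract an almost surely good subsequence. Proposition \ref{pro:limit} gives the properties of $w$.

Finally, along a good sequence, $\widetilde\beta^K=-\infty$ on $\mathcal C$ for large $K$. Otherwise occupied sites would accumulate at a point of $\mathcal C$, where we would have $\ou\ge\beta^*\ge0$.

\emph{Proof of (ii) and (iii).} Let $\uu^{[a]},\ou^{[a]}$ be the value functions of the profile $u^0+a$. We have
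\begin{equation}\label{eq:shift}
\ou^{[a]}\le\uu^{[a']}\ \text{ for }a<a',\qquad\ou^{[a]}\downarrow\ou\ \text{ as }a\downarrow0,\qquad\uu^{[a]}\uparrow\uu\ \text{ as }a\uparrow0.
\end{equation}
The first claim follows from the definitions, and the second from Proposition \ref{pro:compact}. The third holds because $\min_sF_s(f)>0$ for a strictly admissible path.

Let $S\subset\R^+\times\R$ be countable and dense. For Poisson initial sizes with means $K^{u^0+a}$, $a>0$, all limits of $w^K$ lie between $\ou_+$ and $\ou^{[a]}_+$, by (i) and \eqref{eq:shift}. A diagonal argument gives $a_K\downarrow0$ such that, for the means $K^{u^0+a_K}$, $w^K\to\ou_+$ in probability at each point of $S$. These initial conditions satisfy Assumptions A with profile $u^0$. By (i), $w^K$ converges locally uniformly in probability to a continuous function which equals $\ou_+$ on $S$. Any given point can be added to $S$, so this function is $\ou_+$.

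For $a<0$ the limits lie between $\uu_+^{[a]}$ and $\uu_+$, and the same argument applies to $\uu_+$. This proves (ii). Part (iii) follows from (i) and (ii). \qed

\subsection{Proof of Theorem \ref{thm:crit}}
\emph{Proof of (i).} If $u^0+a$ is not regular, then by continuity the open interval $(\uu_+^{[a]}(z),\ou_+^{[a]}(z))$ is nonempty for some rational point $z$. For fixed $z$, these intervals are pairwise disjoint by \eqref{eq:shift}. So only countably many are nonempty.

\medskip
From now on $G$ is even. Set $c(x)=H'(\varrho(x))\ge0$. By Legendre duality,
\begin{equation}\label{eq:fenchel}
R(x)-L(v)\le-\varrho(x)|v|\quad\text{if }R(x)\le0,\quad\text{with equality when }|v|=c(x).
\end{equation}

\emph{Proof of (ii).} Let $f$ be admissible on $[0,t]$, with $F_t(f)>0$. We must show that $\uu(t,f(t))\ge F_t(f)$. We may assume that $s\mapsto F_s(f)$ has a first zero $\sigma\in[0,t)$. Put $x_0=f(0)$ and $x_1=f(\sigma)$.

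The point $x_1$ lies in the closure of $\{R>0\}$. Otherwise $R\le0$ near $x_1$. As long as $f$ stays in that neighborhood after $\sigma$, admissibility forces $F_s(f)=0$ and $\dot f=0$. So $f$ never leaves $x_1$, and $F_t(f)=0$, a contradiction.

It suffices to find, for each $\eps>0$, a strictly admissible path which reaches $x_1$ by time $\sigma+\eps$. Indeed, such a path can wait at $x_1$ until $\sigma+\eps$, because $R(x_1)\ge0$. It can then follow $f$ with delay $\eps$. This gives $\uu(t+\eps,f(t))\ge F_t(f)$, and $\uu_+$ is continuous.

Consider the energy
\[
E=R(f)-L(\dot f)+\dot fL'(\dot f)=R(f)+H(L'(\dot f)).
\]

\emph{Case 1: $E$ is not almost everywhere zero on $[0,\sigma]$.} Choose $\sigma'<\sigma$ and a set $B\subset[0,\sigma']$ of positive measure on which $\dot f$ is bounded and $E$ has a constant nonzero sign. For small $\eta$ of that sign, set $\theta(s)=\int_0^s(1+\eta\mathbf 1_B)$ and $g(\theta(s))=f(s)$. Uniformly in $s\le\sigma$,
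\[
F_{\theta(s)}(g)-F_s(f)=\int_{B\cap[0,s]}\Big[\eta R(f)+L(\dot f)-(1+\eta)L\Big(\frac{\dot f}{1+\eta}\Big)\Big]=\eta\int_{B\cap[0,s]}E+O(\eta^2).
\]
This difference is small on $[0,\sigma']$, where $F_s(f)$ is bounded away from zero. It is positive on $[\sigma',\sigma]$. So $g$ is the required path when $|\eta|$ is small.

\emph{Case 2: $E=0$ almost everywhere on $[0,\sigma]$.} This includes $\sigma=0$. Almost everywhere on $[0,\sigma]$, we have $R(f)\le0$ and $|\dot f|=c(f)$. Let $J$ be the closed segment between $x_0$ and $x_1$. Since $f$ covers $J$, we have $R\le0$ in the interior of $J$, and by \eqref{eq:fenchel}
\[
u^0(x_0)=\int_0^\sigma\varrho(f)|\dot f|\ge\rho(x_0,x_1),\qquad\int_J\frac{dx}{c(x)}\le\sigma.
\]
From any $y\in J$, we can therefore move monotonically to $x_1$ at speed $c$, in time at most $\sigma$. Along the way $F$ decreases by $\rho(y,x_1)$. If $\Phi=u^0-\rho(\cdot,x_1)$ is positive somewhere on $J$, we are done.

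Otherwise $\Phi(x_0)=0$. Since $(x_0,x_1)$ is not a bottleneck, there are points $y_n\notin J$ with $y_n\to x_0$ and $\Phi(y_n)/(y_n-x_0)^2\to\infty$. Move from $y_n$ to $x_0$ at speed $c+\eta_n$, where $\eta_n=|y_n-x_0|/\eps$. This takes time at most $\eps$. We have $R\ge-H(\varrho)=L(c)-c\varrho$ and $L'(c)=\varrho$, so Taylor's formula gives
\[
R-L(c+\eta_n)\ge-(c+\eta_n)\varrho-C\eta_n^2.
\]
Then continue from $x_0$ to $x_1$ at speed $c$. For large $n$, $\rho(y_n,x_1)=\rho(y_n,x_0)+\rho(x_0,x_1)$. So along the whole path $F\ge\Phi(y_n)-C(y_n-x_0)^2/\eps>0$. This proves (ii).

\medskip
\emph{Proof of (iii).} We have $u^0\le\rho(\cdot,0)$, and $u^0<0$ on $[0,\infty)$. A strictly admissible path thus starts at some $y<0$. If it reached $0$, then \eqref{eq:fenchel} would give $F\le u^0(y)-\rho(y,0)\le0$ at the first such time. This proves the claim on $\uu$.

Next, $c(x)$ is of order $|x|^{1/2}$ as $x\uparrow0$. So the path moving right from $-\ell$ at speed $c$ reaches $0$ at a finite time $\sigma$, and $F_s(f)=\rho(f(s),0)\ge0$ along it. Continue with $f(\sigma+r)=\theta r^2$ until $f=1$, and then stay at $1$. For small $\theta$ we have $L(2\theta r)\le C\theta^2r^2\le\theta r^2=R(f)$ on the parabolic piece. Hence this path is admissible, and $\ou(t,1)\ge t-C$ for large $t$. \qed

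\section{Competitive case}
The death rate at time $t\log K$ is now $d(x,I^K(t))$, where
\[
I^K(t)=\frac1K\sum_{x\in\cX_K}N^K(t,x).
\]
We write $R(x,I)=b(x)-d(x,I)+p$. Subsection 4.1 lists the assumptions, and Subsection 4.2 gives two preliminary results. The theorems are stated in Subsection 4.3 and proved in Subsections 4.4 and 4.5.

\subsection{Assumptions B}
We keep Assumptions A, with the condition on $d$ replaced by B-1.
\begin{enumerate}
\item We have $d\ge0$ and $\partial_Id\ge c_0>0$. For each $M$, the functions $d$ and $\partial_Id$ are bounded and Lipschitz on $\R\times[0,M]$.
\item The kernel $G$ is even.
\item There are positive constants $A_1,A_2,C_0$ such that $u^{K,0}(x)\le A_2-A_1|x|$ and $\Prob(I^K(0)\le C_0)\to1$.
\end{enumerate}
The logistic rate $d(x)+I$ satisfies B-1. Independent Poisson sizes with means $\delta_KK^{u^0(x)}$ satisfy B-3 when $u^0(x)\le\min(1,A_2-A_1|x|)$. The initial population is finite, so the construction of the process is standard \cite{FM}.

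The equilibrium size of the trait $x$ is
\[
\iota(x)=\inf\{I\ge0:\ R(x,I)\le0\}.
\]
By B-1, $\iota$ is continuous and bounded.

\subsection{Preliminary results}
Put $C_1=\max\big(C_0,\,2(\sup b+p+1)/c_0\big)$ and $\bar I=C_1+1$, so that $\iota\le\bar I$. We choose $\bar R,\lambda$ so that \eqref{eq:env} holds for $R(\cdot,I)$ whenever $I\le\bar I$. The total size satisfies
\begin{equation}\label{eq:mass}
I^K(t)=I^K(0)+\frac{\log K}{K}\int_0^t\sum_xN^K(r,x)\big[R(x,I^K(r))+p_K-p\big]dr+M^K(t),
\end{equation}
where $M^K$ is a local martingale.

\begin{pro}\label{pro:mass}
For each $D$ there is $\ell_D$ such that, with probability tending to one,
\begin{equation}\label{eq:massevent}
\sup_{t\le D}I^K(t)\le\bar I,\qquad\sup_{t\le D}|M^K(t)|\le K^{-1/4},\qquad\int_0^D\sum_{|x|>\ell_D}N^K(t,x)\,dt\le1.
\end{equation}
\end{pro}

\begin{proof}
In the original time scale, the total size $n$ has birth rate at most $(\sup b+p_K)n$ and death rate at least $c_0n^2/K$. So the generator applied to $2^n$ is nonpositive for $n\ge C_1K$, and at most $CK2^{C_1K}$ otherwise. Starting from $n\le C_0K$, the probability of reaching $\bar IK$ before time $D\log K$ is thus at most $2^{-K}(1+CDK\log K)$.

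We may therefore replace the death rate by $d(x,\min(I^K,\bar I))$, and we do so from now on. Subsections 3.3 and 3.4 then apply. Until $I^K$ exceeds $\bar I$, we have $\langle M^K\rangle_t\le Ct\log K/K$, and Doob's inequality gives the second bound. Finally, \eqref{eq:family} and B-3 give $\Esp N^K(t,x)\le K^{A_2-A_1|x|+Ct}$. The third bound follows by Markov's inequality.
\end{proof}

For measurable $I:\R^+\to[0,\bar I]$, let $\uu^I,\ou^I$ be the value functions in the environment $R(x,I(t))$. Since $L(v)\ge A_1|v|-H(A_1)$,
\begin{equation}\label{eq:decay}
\ou^I(t,x)\le A_2-A_1|x|+(\bar R+H(A_1))t.
\end{equation}
The same bound holds in any environment. The next result says that the extinction threshold affects large exponents only after a delay.

\begin{pro}\label{pro:delay}
Let $\tau_0=1/(4\bar R)$. Suppose that $\uu^I_+(s,\cdot)=\ou^I_+(s,\cdot)=\psi$. For $t\in[s,s+\tau_0]$, set
\[
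U(t,x)=\sup_{f(t)=x}\Big\{\psi(f(s))+\int_s^t\big[R(f,I)-L(\dot f)\big]\Big\}.
\]
Then $\max(\uu^I,\frac12)=\max(\ou^I,\frac12)=\max(U,\frac12)$ on $[s,s+\tau_0]\times\R$.
\end{pro}

\begin{proof}
Clearly $\uu^I\le\ou^I\le U$. The integrand is at most $\bar R$. So if the expression in braces exceeds $1/2$, its running value exceeds $1/4$ on all of $[s,t]$. In particular $\psi(f(s))=\uu^I(s,f(s))$. Preceding $f$ by a nearly optimal strictly admissible path on $[0,s]$ then gives a strictly admissible path. Hence $\uu^I\ge U$ wherever $U>1/2$.
\end{proof}

\subsection{Convergence results with competition}
\begin{df}\label{df:sol}
A \emph{solution} is a pair $(w,I)$, where $w:\R^+\times\R\to[0,1]$ is continuous and $I$ is nondecreasing and right-continuous, such that
\begin{equation}\label{eq:sol}
\uu^I_+\le w\le\ou^I_+,\qquad I(t)=\max\big(\{0\}\cup\{\iota(x):\ w(t,x)=1\}\big).
\end{equation}
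The solution is \emph{regular} if $\uu^I_+=\ou^I_+$.
\end{df}

\begin{thm}\label{thm:comp}
Under Assumptions A-B, the sequence $(w^K,I^K)$ is tight in $\mathbb D(\R^+,C(\R))\times L^1_{\rm loc}(\R^+)$. Every limit in law $(w,I)$ is almost surely a solution, and satisfies
\begin{equation}\label{eq:HJI}
\begin{cases}
\partial_tw=R(x,I(t-))+H(\partial_xw)&\text{in }\{w>0,\ t>0\},\text{ in the viscosity sense},\\
\max_xw(t,x)\le1,&\text{with equality if }I(t)>0,\\
w(0,\cdot)=u^0_+.
\end{cases}
\end{equation}
\end{thm}
Suppose that $u^0(x_0)=1$ and $R(x_0,0)>0$ for some $x_0$. Then $I(0)>0$, so $\max_xw(t,x)=1$ at all times. In this case \eqref{eq:HJI}, written for $w-1$, is the system predicted in \cite[Section 1.3]{CMMT2}. The monotonicity of $I$ is known for deterministic models \cite{PB}.

\begin{thm}\label{thm:uniq}
Suppose that Assumptions A-B hold.
\begin{enumerate}
\item[(i)] If some solution $(w,I)$ is regular, then it is the only solution. In that case, in probability, $w^K\to\ou^I_+$ locally uniformly and $I^K\to I$ in $L^1_{\rm loc}$. Moreover, $\Prob(\widetilde\beta^K=-\infty\text{ on }\mathcal C)\to1$ for each compact $\mathcal C\subset\{\ou^I=-\infty\}$.
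\item[(ii)] A regular solution exists if, for some $x_*\in\R\cup\{+\infty\}$:
\begin{itemize}
\item each $R(\cdot,I)$ is strictly increasing for $x\le x_*$ and strictly decreasing for $x\ge x_*$;
\item $u^0$ is nonincreasing for $x\ge x_*$, and each zero of $u^0$ lies in the closure of $\{u^0>0\}$;
\item $u^0(x_0)=1$ and $R(x_0,0)>0$ for some $x_0$.
\end{itemize}
\end{enumerate}
\end{thm}
After reflecting the trait axis if necessary, the second condition in (ii) holds for every profile that is strictly monotone on each side of a single peak.

\subsection{Proof of Theorem \ref{thm:comp}}
Consider a realization along a subsequence such that, for each $D$, (E1)--(E5) and \eqref{eq:massevent} hold for large $K$. After a further extraction, the measures $dt\,\delta_{I^K(t)}(d\xi)$ converge vaguely to $dt\,\mu_t(d\xi)$, where the $\mu_t$ are probability measures on $[0,\bar I]$. The sequence is then good, with
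\[
\cR(t,x)=\int R(x,\xi)\,\mu_t(d\xi).
\]
By Proposition \ref{pro:limit}, we may also assume that $w^K\to w$ locally uniformly. Since $N^K\le\bar IK$, we have $w\le1$. Define $I$ by the formula in \eqref{eq:sol}. By \eqref{eq:decay} and the continuity of $w$ and $\iota$, the function $I$ is upper semicontinuous. The main task is to show that $I^K$ does not oscillate.

\emph{Step 1: $\limsup I^K(t)\le I(t)$ for each $t>0$.} Fix $\eps>0$ and $D>t$. On the compact set $\{|x|\le\ell_D,\ \iota(x)\ge I(t)+\eps\}$ we have $w(t,\cdot)<1$. So, for some $\eta\in(0,t)$ and large $K$, this set carries at most $K^{1-\eta}$ individuals at all times in $[t-\eta,t]$. On that time interval, these traits and those with $|x|>\ell_D$ contribute $o(1)$ to \eqref{eq:mass}.

Every other trait satisfies $R(x,\xi)\le-c_0\eps$ for $\xi\ge\theta:=I(t)+2\eps$. Hence, if $t_1\ge t-\eta$ and $I^K\ge\theta$ on $[t_1,t]$,
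\[
I^K(t)\le I^K(t_1)-c_0\eps^2(t-t_1)\log K+o(1),
\]
uniformly in $t_1$. If $I^K(t)\ge\theta$, take the smallest such $t_1$. For large $K$ it is not $t-\eta$, since $0\le I^K\le\bar I$. Thus $I^K(t_1)\le\theta+1/K$, and $I^K(t)\le\theta+o(1)$. This proves the claim.

As $I$ is a decreasing limit of continuous functions, it follows that $\mu_t$ is supported in $[0,I(t)]$ for almost every $t$.

\emph{Step 2: $\mu_t=\delta_{I(t)}$ for almost every $t$.} By Step 1, we need only consider times with $I(t)>0$. Choose $\bar x$ with $w(t,\bar x)=1$ and $\iota(\bar x)=I(t)$. Proposition \ref{pro:step}(c) with $v=0$, together with $w\le1$, gives
\begin{equation}\label{eq:stay}
\int_t^{t+\tau}\cR(r,\bar x)\,dr\le0\quad\text{for }0<\tau<1/(8\bar R).
\end{equation}
By \eqref{eq:env}, almost every $t$ is a Lebesgue point of $\cR(\cdot,x)$ for all $x$ simultaneously. At such a time, $\int R(\bar x,\xi)\mu_t(d\xi)\le0$. But $R(\bar x,\xi)$ is positive for $\xi<I(t)$ and zero at $\xi=I(t)$. So $\mu_t=\delta_{I(t)}$. Consequently $I^K\to I$ in $L^1_{\rm loc}$, and we may take $\cR(t,x)=R(x,I(t))$.

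\emph{Step 3: $I$ is nondecreasing.} If $I(t)>0$, then \eqref{eq:stay} provides times $r>t$, arbitrarily close to $t$, with $I(r)\ge I(t)$. Now let $s<s'$ and $I(s)>0$. The set $\{r\in[s,s']:I(r)\ge I(s)\}$ is closed, and by the preceding remark its maximum is $s'$. So $I$ is nondecreasing. Being upper semicontinuous, it is right-continuous.

\emph{Conclusion.} By Proposition \ref{pro:limit}, $(w,I)$ is a solution and satisfies \eqref{eq:HJI}. The subsequence argument of Subsection 3.5 gives the tightness of $(w^K)$. It also shows that the $L^1_{\rm loc}$ distance from $I^K$ to the compact set of nondecreasing functions with values in $[0,\bar I]$ tends to $0$ in probability. So $(I^K)$ is tight. Limits in law are identified by Skorokhod's theorem, as before. \qed

\subsection{Proof of Theorem \ref{thm:uniq}}
\emph{Proof of (i).} We combine Proposition \ref{pro:delay} with the integration by parts that Calvez and Lam \cite{CL} used for the equation without extinction.

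Let $(w_1,I_1)$ be a regular solution and $(w_2,I_2)$ any solution. Suppose that
\[
s=\sup\{t\ge0:\ I_1=I_2\text{ on }[0,t)\}
\]
is finite. At time $s$ the four value functions have the same positive part $\psi\le1$. Let $U_j$ be given by Proposition \ref{pro:delay} for $I_j$. For $t\in[s,s+\tau_0]$, we have $\sup_xU_j(t,x)\le1$, with equality if $I_j(t)>0$.

Put $Y(t)=\int_s^t(I_2-I_1)$ and $Y^*(t)=\max_{[s,t]}|Y|$. We claim that $Y(t)\ge-Y^*(t)/2$ for $t$ close to $s$. If $I_1(t)=0$, then $I_1=0$ on $[s,t]$, and the claim is clear.

Otherwise, Proposition \ref{pro:compact} gives a path $f$ on $[s,t]$ which realizes $\sup_xU_1(t,x)=1$. Using this path in $U_2$, we get
\[
0\le\int_s^t\big[R(f,I_1)-R(f,I_2)\big]=\int_s^t\phi\,dY=\phi(t-)Y(t)-\int_{(s,t)}Y\,d\phi,
\]
where
\[
\phi(r)=\int_0^1\partial_Id\big(f(r),(1-\theta)I_1(r)+\theta I_2(r)\big)d\theta\ge c_0.
\]
Since $\psi\le1$, we have $\int_s^tL(\dot f)\le\bar R(t-s)$, and hence $\int_s^t|\dot f|\le(\bar R+H(1))(t-s)$. By B-1, the total variation of $\phi$ on $(s,t)$ is at most
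\[
C\big(t-s+I_1(t)-I_1(s)+I_2(t)-I_2(s)\big).
\]
By right-continuity, this is less than $c_0/2$ for $t$ close to $s$. The claim follows.

Exchanging the indices gives $|Y(t)|\le Y^*(t)/2$ for all $t$ close to $s$. So $Y=0$ there, which contradicts the definition of $s$. Hence $I_1=I_2$, and $w_1=w_2$ by regularity. The convergence follows from Theorem \ref{thm:comp}, and the extinction statement is obtained as in Subsection 3.5.

\medskip
\emph{Proof of (ii).} A solution $(w,I)$ exists by Theorem \ref{thm:comp}, and $I\ge I(0)\ge\iota(x_0)>0$. We drop the superscript $I$. The monotonicity assumptions give
\begin{equation}\label{eq:trunc}
F_s(\min(g,y))\ge F_s(g)\quad\text{for all paths $g$, all $s$ and all $y\ge x_*$}.
\end{equation}
In particular, $\uu(t,\cdot)$ is nonincreasing on $[x_*,\infty)$.

We show by induction on $k$ that $\uu_+=\ou_+$ up to time $k\tau_0$. The case $k=0$ is clear. Assume the claim for $k$. Let $0<t\le(k+1)\tau_0$ and $\ou(t,x)>0$, and let $f$ be an optimal path for $\ou(t,x)$. By Proposition \ref{pro:delay}, up to time $t$ we have $w=\uu$ wherever $w>1/2$.

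\emph{Step 1.} We prove that
\begin{equation}\label{eq:contact}
F_\sigma(f)=0\ \text{ and }\ f(\sigma)\le x_*\quad\Longrightarrow\quad R(f(\sigma),I(\sigma))>0.
\end{equation}
Here $\sigma<t$, so admissibility and the right-continuity of $I$ give $R(f(\sigma),I(\sigma))\ge0$. Choose $\bar x$ with $w(\sigma,\bar x)=1$ and $R(\bar x,I(\sigma))=0$.

If $\bar x>x_*$, then $w(\sigma,x_*)\ge\uu(\sigma,x_*)\ge\uu(\sigma,\bar x)=1$ and $\iota(x_*)>I(\sigma)$. This contradicts \eqref{eq:sol}, so $\bar x\le x_*$. Also $f(\sigma)\ne\bar x$, because $\ou(\sigma,f(\sigma))=F_\sigma(f)=0$. By strict monotonicity, $R(f(\sigma),I(\sigma))\ne0$. This proves \eqref{eq:contact}.

\emph{Step 2.} Say that a time $s\le t$ is \emph{reached} if there are strictly admissible paths $g_n$ on $[0,s]$ with $g_n(s)\to f(s)$ and $\liminf F_s(g_n)\ge F_s(f)$. The time $0$ is reached, by the assumption on the zeros of $u^0$.

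We show that each $\sigma\in[0,t]$ lies in a relatively open interval $J$ with the following property: if $s<s'$ are in $J$ and $s$ is reached, then $s'$ is reached. There are three cases.

\emph{Case 1: $F_\sigma(f)>0$.} Choose $J$ on which $F_r(f)>0$. Extend $g_n$ linearly to the point $(s+\theta,f(s+\theta))$, and then by $f$. By Jensen's inequality,
\[
\liminf_n\min_{r\in[s,s']}\big(F_r(g_n)-F_r(f)\big)\ge-2\bar R\theta-\int_s^{s+\theta}L(\dot f).
\]
The right side tends to $0$ with $\theta$. So $s'$ is reached, by paths that end exactly at $f(s')$.

\emph{Case 2: $f(\sigma)>x_*$.} Choose $J$ on which $f>x_*$, and let $0<\eps<\min_{[s,s']}f-x_*$. By \eqref{eq:trunc}, we may replace $g_n$ by $\min(g_n,f(s)-\eps)$, which ends at $f(s)-\eps$ for large $n$. Extend it by $f-\eps$. Then
\[
F_r(g_n)=F_s(g_n)-F_s(f)+F_r(f)+\Delta(r),\qquad\Delta(r)=\int_s^r\big[R(f-\eps,I)-R(f,I)\big],
\]
and $\Delta(r)>0$ for $r>s$. If $F_s(f)=0$, the extended path is strictly admissible. If $F_s(f)>0$, then $F_r(f)+\Delta(r)$ has a positive minimum on $[s,s']$, so the same holds for large $n$. Letting $n\to\infty$ and then $\eps\to0$ shows that $s'$ is reached.

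\emph{Case 3: $F_\sigma(f)=0$ and $f(\sigma)\le x_*$.} Recall that $I$ is nondecreasing and right-continuous. By \eqref{eq:contact}, there are $\gamma>0$ and $J$ such that $R(f,I)\ge2\gamma$ on $J$ and the oscillation of $f$ on $J$ is at most $\gamma/\lambda$. For $\eps\in(0,1)$, extend $g_n$ by
\[
g_n(r)=g_n(s)+(1-\eps)(f(r)-f(s)).
\]
For large $n$, we have $\lambda|g_n-f|\le2\eps\gamma$ on $[s,s']$. Since $L((1-\eps)v)\le(1-\eps)L(v)$,
\[
R(g_n,I)-L(\dot g_n)\ge R(f,I)-2\eps\gamma-(1-\eps)L(\dot f)\ge(1-\eps)\big[R(f,I)-L(\dot f)\big].
\]
Also $F_s(g_n)>(1-\eps)F_s(f)$ for large $n$. Thus $F_r(g_n)>(1-\eps)F_r(f)\ge0$ on $[s,s']$. Letting $n\to\infty$ and then $\eps\to0$ shows that $s'$ is reached.

By compactness of $[0,t]$, every time is reached. Case 1 at $\sigma=t$ then gives $\uu(t,x)\ge F_t(f)=\ou(t,x)$. This completes the induction. \qed

\medskip
For growth rates with several peaks, Theorem \ref{thm:comp} still applies. We do not know whether regular solutions then exist for generic data. The argument of Theorem \ref{thm:crit}(i) does not carry over, because a shift of $u^0$ also changes $I$.

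\section*{Appendix A}
\textbf{Proof of Proposition \ref{pro:compact}.} We may assume $\kappa_n\le1$. Let $x$ be the common endpoint. By A-4, $u^0(f_n(0))\le A(1+|x|+\int_0^t|\dot f_n|)$. Since $A|v|\le\frac12L_1(v)+C$,
\[
F_t^{\kappa_n}(f_n)\le C-\frac12\int_0^tL_1(\dot f_n).
\]
Hence $\int_0^tL_1(\dot f_n)$ is bounded, and $(\dot f_n)$ is uniformly integrable. Along a subsequence, $f_n\to f$ uniformly and $\dot f_n\to\dot f$ weakly in $L^1$.

Fix $\kappa\in(0,1]$ and $s'<s$. The function $L_\kappa$ is convex, and bounded below uniformly in $\kappa$. So
\[
\liminf_n\int_0^{s_n}L_{\kappa_n}(\dot f_n)\ge\int_0^{s'}L_\kappa(\dot f)-C(s-s').
\]
Let $\kappa\downarrow0$ and $s'\uparrow s$, and use monotone convergence. For $s=0$, the lower bound on $L_1$ suffices. The other terms of $F$ converge, which proves the first assertion.

Applied to a maximizing sequence with $\kappa_n=0$, this gives a maximizer $f$. Suppose that $F_s(f)<\ou(s,f(s))$. Replacing $f$ on $[0,s]$ by a better admissible path would raise $F_r$ for all $r\ge s$, a contradiction. \qed

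\section*{Appendix B}
\textbf{Proof of Proposition \ref{pro:kernel}.}

\emph{Upper bounds.} Let $W_\tau$ be the sum of the absolute values of the jumps of $X$ up to time $\tau$. Then
\[
\Esp K^{qX_\tau+\kappa W_\tau}=K^{\tau H_{K,\kappa}(q)},\qquad H_{K,\kappa}(q)=p\sum_lg_K(l)\big(e^{qlh_K+\kappa|l|h_K}-1\big).
\]
By A-2, $H_{K,\kappa}(q)\to H_\kappa(q)$ locally uniformly in $(\kappa,q)$, together with the derivatives in $q$. Moreover,
\[
\int_0^\tau V(X_r)dr\le\min(\lambda\tau W_\tau,2\bar R\tau)+\tau|p_K-p|.
\]
For every $q\in\R$, we deduce that $Q_\tau(z)\le K^{\tau H_{K,0}(q)-qz}$ and
\[
\log_KP_\tau^+(z)\le\tau\min\big(H_{K,\lambda\tau}(q),\,H_{K,0}(q)+2\bar R\big)+\tau|p_K-p|-qz.
\]
This gives the uniform bound. Passing to the limit and optimizing in $q$ gives the other two upper bounds.

\emph{Reaching a given site.} We claim that
\begin{equation}\label{eq:site}
Q_{\eps_K}(z)\ge K^{-o(1)}\quad\text{uniformly for }z\in\cX_K,\ |z|\le\eps_K^{1/3}.
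\end{equation}
The kernel $G$ is positive at a positive and at a negative rational number. So $0$ is a sum of $m\ge2$ points at which $G>0$. By continuity, there are $r,c>0$ such that $g_K^{*m}(l)\ge ch_K$ for $|l|h_K\le2r$ and large $K$.

If $n\ge1$ and $|l|h_K\le(n+1)r$, then at least $r/(2h_K)$ integers $l'$ satisfy both $|l'|h_K\le nr$ and $|l-l'|h_K\le2r$. By induction, with $c_1=\min(c,cr/2)$,
\[
g_K^{*mn}(l)\ge c_1^nh_K\quad\text{for }|l|h_K\le nr.
\]
Take $n=\lceil(\log K)^{2/3}/r\rceil$, and keep only the event that $X$ makes exactly $mn$ jumps. For $|z|\le\eps_K^{1/3}$, we get
\[
Q_{\eps_K}(z)\ge e^{-p_K}\frac{p^{mn}}{(mn)!}\,c_1^nh_K.
\]
By A-3, this is $K^{-o(1)}$.

\emph{Lower bound.} Put $\tau_K'=\tau_K-\eps_K$ and $v_K=z_K/\tau_K'$. Choose $q_K$ with $H_{K,0}'(q_K)=v_K$, so that $q_K\to L'(v)$. Tilt the law of $X$ by the density $K^{q_KX_{\tau_K'}-\tau_K'H_{K,0}(q_K)}$. Under the tilted law, $X_r-v_Kr$ is a martingale on $[0,\tau_K']$, with variance $r\eps_KH_{K,0}''(q_K)$. By Doob's inequality, the event
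\[
\Big\{\sup_{r\le\tau_K'}|X_r-v_Kr|\le\eps_K^{1/3}\Big\}
\]
has tilted probability tending to one. Its original probability is therefore $K^{-\tau L(v)+o(1)}$. On this event, $\int_0^{\tau_K}V(X_r)dr\le\tau\min(\lambda|z|,2\bar R)+o(1)$. The Markov property at time $\tau_K'$ and \eqref{eq:site} give the lower bound on $P^-_{\tau_K}(z_K)$. \qed

\end{document}
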